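# A sharp converse to the Kumar–Stembridge inequality, and saturation away from the walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Stembridge showed that an integer renormalization of root systems, such as one induced by a special isogeny, gives an inequality $m'\le m$ between tensor product multiplicities. We strengthen it, for all weights, to two-sided bounds that are asymptotic equalities. When two of the weights are far from the walls of the Weyl chamber, we prove the reverse inequality $m\le(\kappa+\varepsilon)m'$ with an explicit optimal constant $\kappa$. When all the weights are far from the walls, we determine exactly when $m=m'$. As a consequence, saturation holds with factor one for every semisimple group as soon as two of the weights are far from the walls.

## 1. Introduction

### Setting

Let $R$ be a reduced root system spanning a Euclidean space $E$. Write $\alpha_i,\omega_i$ ($i\in\Delta$) for the simple roots and fundamental weights, $W$ for the Weyl group, and $P\supset Q$ for the weight and root lattices. Put $\rho=\sum\omega_i$, and let $G$ be the corresponding simply connected complex group.

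Let $c:R\to\mathbb Z_{>0}$ be such that $R'=\{c(\alpha)\alpha\}$ is again a reduced root system. This is an *integer renormalization* in the sense of [KS], with the two ambient spaces identified. Primes denote objects attached to $R'$. Both systems have Weyl group $W$, and $c$ is $W$-invariant. With $c_i=c(\alpha_i)$, we have $\alpha_i'=c_i\alpha_i$ and $\omega_i'=c_i\omega_i$.

Fix $n\ge3$ and put
$$\Gamma=\Big\{\lambda\in P^n:\sum_j\lambda_j\in Q\Big\},\qquad m(\lambda)=\dim\big(V(\lambda_1)\otimes\dots\otimes V(\lambda_n)\big)^G .$$
We set $m(\lambda)=0$ unless all $\lambda_j$ are dominant integral, and likewise for $m'$. The support $S\subset\Gamma$ of $m$ spans a rational polyhedral cone $\mathcal C$, the *tensor cone*. The *depth* of a dominant weight $\eta$ is $\min_i\langle\eta,\alpha_i^\vee\rangle$.

### Previous results

The main theorem of Kumar and Stembridge [KS] is
$$m'(\lambda)\le m(\lambda)\qquad(\lambda\in\Gamma').\tag{1}$$
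The underlying embedding of crystals is due to Kashiwara [Ka], and related character identities are due to McGerty [Mc]. The only general reverse inequality I know of rescales the weights. It is $m(\lambda)\le m'(M\lambda)$, for $M$ a common multiple of the $c_i$, and it is itself a case of (1).

Any reverse inequality without rescaling implies a saturation statement: take $R'=NR$, so that $m'(N\lambda)=m(\lambda)$. For $n=3$ the following is known about saturation.

- $S=\Gamma\cap\mathcal C$ in type $A$ (Knutson–Tao [KT]) and, by a recent preprint, in type $D$ [OAI].
- This equality fails in types $B$ and $C$, where the saturation factor is $2$ [BK2, Sa, HS]. Larger factors are known in all types [KM2].
- Kapovich and Millson [KM1] computed $S$ in rank two. In all types they proved that $S$ contains every point of $\Gamma$ in some translate of $\mathcal C$. Such points are far from *every* facet of $\mathcal C$. They conjectured that $S$ contains every point of $\Gamma\cap\mathcal C$ whose weights are regular.

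### New results

Define
$$\kappa=\prod_{\alpha\in R^+}c(\alpha)^{\,n-2}\Big/\prod_{i\in\Delta}c_i .$$
For $n=3$, the four special isogenies of [KS] give these values.

| $(R',R)$ | $(C_\ell,B_\ell)$ | $(B_\ell,C_\ell)$ | $(F_4,F_4)$ | $(G_2,G_2)$ |
|---|---|---|---|---|
| $\kappa$ | $2^{\ell-1}$ | $2^{(\ell-1)^2}$ | $2^{10}$ | $9$ |

**Theorem 1.** There is an explicit finite family $(\tau_a)$ in $S$, containing $0$ and having exactly $\kappa$ members in each coset of $\Gamma'$ in $\Gamma$, such that for all $\lambda\in\Gamma$,
$$\sum_a m'(\lambda-\tau_a)\ \le\ m(\lambda)\ \le\ \sum_a m'(\lambda+\tau_a).$$
Both bounds are asymptotic to $m(\lambda)$ as the distance from $\lambda\in\mathcal C$ to $\partial\mathcal C$ tends to infinity.

Inequality (1) keeps only the term $\tau_a=0$ of the lower bound. The main result removes the shifts from the upper bound.

**Theorem 2.** For every $\varepsilon>0$ there is $d=d(R,c,n,\varepsilon)$ such that
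$$m'(\lambda)\le m(\lambda)\le(\kappa+\varepsilon)\,m'(\lambda)$$
for every dominant $\lambda\in\Gamma'$ in which at least two of the $\lambda_j$ have depth $\ge d$.

The other $n-2$ weights are arbitrary, and $\lambda$ may lie on or near the boundary of $\mathcal C$. Section 7 shows that $\kappa$ cannot be lowered, that $\varepsilon$ cannot in general be dropped, and that one deep weight is not enough.

**Corollary 3.** For every $R$ and $n$ there is $d$ such that $m(\lambda)>0$ whenever $\lambda\in\Gamma\cap\mathcal C$ and at least two of the $\lambda_j$ have depth $\ge d$.

Thus in every type, including $F_4,E_6,E_7,E_8$, the Kapovich–Millson conjecture holds outside a bounded neighbourhood of the chamber walls.

Here is another consequence. Biswal and Jeralds [BJ] conjecture that for $a\ge b$, every dominant weight $a\rho+\gamma$, with $\gamma$ a weight of $V(b\rho)$, is a highest weight in $V(a\rho)\otimes V(b\rho)$. They prove that the corresponding triple lies in $\mathcal C$. Corollary 3 therefore proves their conjecture in every finite type for $a\ge b\ge d$.

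To describe equality in (1), let $\lambda\in\mathcal C$ have regular components. Every facet of $\mathcal C$ through $\lambda$ has an outer normal $(v_1\omega_i,\dots,v_n\omega_i)$ with $v_j\in W$ (Lemma 8). Call $i$ the *type* of the facet. Let $I(\lambda)$ be the set of $i\in\Delta$ such that $\lambda$ lies on no facet of type $i$. For $I\subset\Delta$, let $\kappa_I$ be the constant $\kappa$ of the subsystem $R_I$.

**Theorem 4.** There are $d$ and $\delta>0$ such that, for all $\lambda\in\Gamma'\cap\mathcal C$ with every $\lambda_j$ of depth $\ge d$:

- if $\kappa_{I(\lambda)}=1$, then $m(\lambda)=m'(\lambda)$;
- otherwise $m(\lambda)\ge(1+\delta)m'(\lambda)>0$.

For example, take a deep triple in $\Gamma'\cap\mathcal C$ for $\mathrm{Sp}_{2\ell}$, with $\ell\ge2$. Its multiplicities for $\mathrm{Sp}_{2\ell}$ and $\mathrm{SO}_{2\ell+1}$ agree exactly when it lies on a facet of type $\ell-1$ or $\ell$.

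The proofs give no numerical value for $d$. In particular, they do not prove the full Kapovich–Millson conjecture.

## 2. One cone and two lattices

Fix a reduced word $(i_1,\dots,i_q)$ for the longest element of $W$. An element $b$ of the crystal $\mathbf B(\eta)$ is determined by its string coordinates
$$t_1=\epsilon_{i_1}(b),\qquad t_2=\epsilon_{i_2}(\tilde e_{i_1}^{\,t_1}b),\quad\dots,$$
and $\operatorname{wt}b=\eta-\sum t_k\alpha_{i_k}$. We use two known facts.

**(F1)** We have $V(\nu)\otimes V(\eta)=\bigoplus V(\nu+\operatorname{wt}b)$, summed over the $b\in\mathbf B(\eta)$ with $\epsilon_i(b)\le\langle\nu,\alpha_i^\vee\rangle$ for all $i$. The resulting triples $(\nu,\eta,t(b))$ are exactly the points of $P\times P\times\mathbb Z^q$ in a rational polyhedral cone [Li], [BZ, §§2–3].

**(F2)** For dominant $\eta\in P'$ there is a weight-preserving injection $\mathbf B'(\eta)\to\mathbf B(\eta)$ under which $\tilde e_i'$ becomes $\tilde e_i^{\,c_i}$ and $\epsilon_i=c_i\epsilon_i'$ [Ka]. In the path model this is the inclusion used in [KS]. It multiplies the $k$-th string coordinate by $c_{i_k}$.

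Let $\Lambda=P^{n-1}\times(\mathbb Z^q)^{n-2}$, with coordinates $(\lambda_1,\dots,\lambda_{n-1},t^{(2)},\dots,t^{(n-1)})$. Define a surjection $\pi:\Lambda\to\Gamma$ by keeping $\lambda_1,\dots,\lambda_{n-1}$ and setting
$$\lambda_n^*=\sum_{j<n}\lambda_j-\sum_{j,k}t^{(j)}_k\alpha_{i_k},$$
where $*$ denotes the dual weight. Iterating (F1) gives a rational polyhedral cone $\widetilde{\mathcal C}\subset\Lambda_{\mathbb R}$ with
$$m(\lambda)=|\Pi(\lambda)\cap\Lambda|,\qquad \Pi(\lambda):=\widetilde{\mathcal C}\cap\pi^{-1}(\lambda).$$
The sets $\Pi(\lambda)$ are bounded, and $\pi(\widetilde{\mathcal C})=\mathcal C$.

Embed $\Lambda'$ in $\Lambda$ by multiplying each $t^{(j)}_k$ by $c_{i_k}$. Then $\pi$ restricts to $\pi'$, and (F2) gives $\widetilde{\mathcal C}'\subset\widetilde{\mathcal C}$. If $M$ is a common multiple of the $c_i$, then $MR$ is an integer renormalization of $R'$, and this gives the opposite inclusion. Hence $\mathcal C'=\mathcal C$ and
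$$m'(\lambda)=|\Pi(\lambda)\cap\Lambda'|.$$

Since $\prod_kc_{i_k}=\prod_{\alpha>0}c(\alpha)$, we have
$$[\Lambda:\Lambda']=\prod_ic_i^{\,n-1}\prod_{\alpha>0}c(\alpha)^{n-2},\qquad[\Gamma:\Gamma']=\prod_ic_i^{\,n}.$$
So the fibres of $\Lambda/\Lambda'\to\Gamma/\Gamma'$ have $\kappa$ elements. As $\pi(\Lambda')=\Gamma'$, also
$$[\Lambda\cap\ker\pi:\Lambda'\cap\ker\pi]=\kappa.\tag{2}$$

**Proof of the inequalities in Theorem 1.** Consider the following points $y\in\widetilde{\mathcal C}\cap\Lambda$, each with an integer $c_y$.

- For $j<n$ and $i\in\Delta$, take $\lambda_j=\omega_i$ and all other coordinates zero. Put $c_y=c_i$.
- For $2\le j<n$ and $1\le k\le q$, write $s_{i_1}\cdots s_{i_k}\omega_{i_k}=\gamma^+-\gamma^-$, with $\gamma^\pm$ dominant and involving disjoint sets of fundamental weights. Let $b\in\mathbf B(\omega_{i_k})$ be the extremal element of this weight, so that $\epsilon_i(b)=\langle\gamma^-,\alpha_i^\vee\rangle$. Take $\lambda_1=\gamma^-$, $\lambda_j=\omega_{i_k}$, $t^{(j)}=t(b)$, and all other coordinates zero. Put $c_y=c_{i_k}$.

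In the second case $t_k(b)=1$ and $t_l(b)=0$ for $l>k$. So the points $y$ form a basis of $\Lambda$ that is unitriangular with respect to the coordinate basis.

The sublattice $\Lambda'$ is diagonal in the coordinate basis, with diagonal entries $c_y$. Hence the points
$$z_a=\sum_y a_y\,y\in\widetilde{\mathcal C},\qquad 0\le a_y<c_y,$$
represent each class of $\Lambda/\Lambda'$ exactly once. Put $\tau_a=\pi(z_a)$. Each coset of $\Gamma'$ contains $\kappa$ members of this family.

The sets $z_a+(\Pi(\lambda-\tau_a)\cap\Lambda')$ are disjoint subsets of $\Pi(\lambda)\cap\Lambda$, which gives the lower bound. For each $z\in\Pi(\lambda)\cap\Lambda$ there is a unique $a$ with $z+z_a\in\Lambda'$, and then $z+z_a\in\Pi(\lambda+\tau_a)$. This gives the upper bound. ∎

## 3. Asymptotics along a face

Fix a maximal torus and Borel subgroup $T\subset B\subset G$. Let $\mathcal L_\eta$ be the line bundle on $G/B$ whose sections are functions satisfying $\varphi(gb)=\eta(b)\varphi(g)$. Put $\mathcal B=(G/B)^n$ and
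$$A=\bigoplus_{\lambda\in P^n}H^0(\mathcal B,\mathcal L_\lambda)^G.$$
This is a finitely generated graded domain with $\dim A_\lambda=m(\lambda)$.

For a face $F$ of $\mathcal C$, let $\langle F\rangle$ be its span. Put $\Gamma_F=\Gamma\cap\langle F\rangle$ and $A_F=\bigoplus_{\mu\in F}A_\mu$. Let $\Sigma$ be the set of nonzero homogeneous elements of $A_F$. Define the *local multiplicity* $r_F(\lambda)$ as the dimension of $(\Sigma^{-1}A)_\lambda$ over the field $(\Sigma^{-1}A)_0$.

Call $F$ *full* if $S\cap F$ generates the group $\Gamma_F$. Write $\mu^k\to\infty$ *in* $F$ if, for each $\gamma\in\langle F\rangle$, we have $\mu^k-\gamma\in F$ for all large $k$.

Finally, let $E_F$ be the span of $\widetilde{\mathcal C}\cap\pi^{-1}(F)$, and put
$$E_F^0=E_F\cap\ker\pi,\qquad\kappa_F=[\Lambda\cap E_F^0:\Lambda'\cap E_F^0].$$

**Lemma 5.** Let $F$ be full, and let $\mu^k\in\Gamma$ tend to infinity in $F$.

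(a) We have $m(\mu^k)>0$ for large $k$, and $m(\lambda+\mu^k)/m(\mu^k)\to r_F(\lambda)$ for each $\lambda\in\Gamma$.

(b) If $F$ is also full for $R'$ and $\mu^k\in\Gamma'$, then $m(\mu^k)/m'(\mu^k)\to\kappa_F$.

*Proof.* For $\mu,\nu\in F$ and $t>0$ we have $\Pi(\mu)+\Pi(\nu)\subset\Pi(\mu+\nu)$ and $\Pi(t\mu)=t\Pi(\mu)$.

Let $\nu$ be the image of a relative interior point of $\widetilde{\mathcal C}\cap\pi^{-1}(F)$. Then $\dim\Pi(\nu)=\dim E_F^0$. For every $t$, the polytope $\Pi(\mu^k)$ eventually contains a translate of $t\Pi(\nu)$. So it contains arbitrarily large balls of the affine space $E_F\cap\pi^{-1}(\mu^k)$.

By fullness, this affine space meets $\Lambda$ in a coset of $\Lambda\cap E_F^0$. Therefore $m(\mu^k)\sim\operatorname{vol}\Pi(\mu^k)$, with volume normalized by that lattice. (If $E_F^0=0$, both sides are $1$.) The same argument for $\Lambda'$ gives (b).

For $\gamma\in\Gamma_F$ and $0<t<1$, eventually $t\mu^k\pm\gamma\in F$. Then $\operatorname{vol}\Pi(\mu^k+\gamma)$ lies between the volumes of $(1-t)\Pi(\mu^k)$ and $(1+t)\Pi(\mu^k)$. Hence
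$$m(\mu^k+\gamma)\sim m(\mu^k).\tag{3}$$

The $A_F$-module $\mathcal M=\bigoplus_{\gamma\in\Gamma_F}A_{\lambda+\gamma}$ is torsion-free. It is also finitely generated. Indeed, take a linear form that is nonnegative on $\mathcal C$ and vanishes there exactly on $F$. It bounds the number of homogeneous generators of $A$ outside $A_F$ that can occur in a monomial lying in $\mathcal M$.

By fullness, $\mathcal M$ has rank $r_F(\lambda)$. So there are a graded free submodule $\mathcal M_0$ of that rank and an $f\in\Sigma$ with $f\mathcal M\subset\mathcal M_0\subset\mathcal M$. Now (3) gives (a). ∎

The face $F=\mathcal C$ is full for both $R$ and $R'$, because $\widetilde{\mathcal C}$ contains a basis of each lattice. Here $r_{\mathcal C}\equiv1$ on $\Gamma$, and $\kappa_{\mathcal C}=\kappa$ by (2). So, as $\lambda\to\infty$ in $\mathcal C$, each of the $\kappa$ terms $m'(\lambda\pm\tau_a)$ with argument in $\Gamma'$ is asymptotic to $m(\lambda)/\kappa$. This completes the proof of Theorem 1.

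**Lemma 6.** Every sequence in $\Gamma'\cap\mathcal C$ has a subsequence of the form $\lambda+\mu^k$, where $\lambda$ is its first term and $\mu^k\to\infty$ in some face $F$. For large $k$, every facet through $\lambda+\mu^k$ contains $F$.

*Proof.* Define the facets of $\mathcal C$ by linear forms that are nonnegative on $\mathcal C$ and integral on $\Gamma$. Pass to a subsequence on which each form is constant or tends to infinity. Let $F$ be the face on which the constant forms vanish. ∎

## 4. The local multiplicities

Call a face *regular* if it contains a point with all components regular. Call it *admissible* if it contains a point whose first two components are regular. In this section we compute $r_F$ for every admissible face.

For $I\subset\Delta$, let $H=LU$ be the standard parabolic subgroup of type $I$, and let $\mathfrak u$ be the Lie algebra of $U$. Let $W_I$ and $Q_I$ be the Weyl group and root lattice of $L$. Given $w_1,\dots,w_n\in W$, put
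$$Y_j=Hw_jB/B,\qquad X_j=\overline{Y_j},\qquad\mathfrak u_j=\mathfrak u\cap w_j\mathfrak b,\qquad\beta(\lambda)=-\sum_jw_j\lambda_j .$$

**Theorem (Ressayre [Re1, Re2]).** For each regular face $F_1$ there are $I$ and cosets $W_Iw_j$ such that:

- **(R1)** $\langle F_1\rangle=\{\lambda:\beta(\lambda)\in\mathbb RQ_I\}$;
- **(R2)** the proper map $G\times_H\prod_jX_j\to\mathcal B$ is birational;
- **(R3)** $\mathfrak u=\bigoplus_j l_j\mathfrak u_j$ for general $l_1,\dots,l_n\in L$.

The usual formulation is that the Belkale–Kumar product of the classes of $\overline{Bw_j^{-1}H/H}$ is the class of a point. Condition (R2) says that their intersection number is one, and (R3) is Levi-movability [BK1] written in terms of conormal spaces. For $F_1=\mathcal C$ one takes $H=G$.

Now fix an admissible face $F$. Choose a regular face $F_1\supset F$ that is **minimal** with this property, with data $I,w_j$. Take $w_1$ shortest in $W_Iw_1$, and take $w_j$ longest in $W_Iw_j$ for $j\ge2$. Then $X_j=\overline{Bw_jB/B}$ for $j\ge2$.

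Choose $\mu\in S$ in the relative interior of $F$, and put
$$I_j=\{i:\langle\mu_j,\alpha_i^\vee\rangle=0\},\qquad R_j=w_jR_{I_j}=\{\alpha\in R:\alpha\perp w_j\mu_j\}.$$
Thus $I_1=I_2=\emptyset$. Let $H_j$ be the standard parabolic subgroup of type $I_j$.

By minimality, every facet of $F_1$ containing $F$ is non-regular, so it is cut out by a chamber wall. Hence
$$\langle F\rangle=\{\lambda:\ \beta(\lambda)\in\mathbb RQ_I,\ \ \lambda_j\perp R_{I_j}\text{ for all }j\}.\tag{4}$$
For $\gamma\in E$ write $[\gamma]=(w_1^{-1}\gamma,0,\dots,0)$. Then $\beta(\lambda+[\gamma])=\beta(\lambda)-\gamma$, and $[\gamma]\in\langle F\rangle$ for $\gamma\in\mathbb RQ_I$.

For $\eta\in P$ dominant for $I_j$, let $V_j(\eta)=H^0(w_jH_j/B,\mathcal L_\eta)^*$. This is the irreducible module with extremal weight $w_j\eta$ for the Levi subgroup with roots $R_j$.

A bar denotes the image in $E/\mathbb RQ_I$. All formal series below have their exponents in this quotient.

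**Proposition 7.**

(a) For $j\ge3$ we have $w_jR_{I_j}^+\subset-R^+$. Thus $w_j\eta$ is the lowest weight of $V_j(\eta)$ with respect to $R_j^+=R_j\cap R^+$.

(b) Each connected component of $I$ contains an index $i_0$ with $\alpha_{i_0}\notin R_j$ for some $j\ge3$.

(c) The face $F$ is full.

(d) If $\lambda\in\Gamma$ and $\lambda_3,\dots,\lambda_n$ are dominant, then $r_F(\lambda)$ is the coefficient of $e^{\bar\beta(\lambda)}$ in
$$\Phi_\lambda=\prod_{j\ge3}\Big(e^{-w_j\lambda_j}\operatorname{ch}V_j(\lambda_j)\prod_{\alpha\in R^+\setminus(R_I\cup R_j)}\frac1{1-e^{\alpha}}\Big).$$

The proof starts from the map in (R2), as does Roth's reduction rule [Ro] for weights lying on a regular face.

*Proof.* **Step 1: vanishing on the boundary.** Take $0\ne f_0\in A_\mu$. As a function on $G^n$ it has the form
$$f_0(g_1,\dots,g_n)=\ell(g_1v_{\mu_1}\otimes\dots\otimes g_nv_{\mu_n}),$$
with $\ell$ an invariant linear form and $v_{\mu_j}$ highest weight vectors. Let $x$ be a dominant cocharacter with centralizer $L$. Let $X_j^+\supset X_j$ be the closure of $Hw_jH_j/B$.

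If $gB\in X_j^+$, then $gv_{\mu_j}$ lies in the $H$-module generated by $w_jv_{\mu_j}$. The $x$-weights of this module are at least $\langle w_j\mu_j,x\rangle$. Equality holds exactly on the irreducible $L$-module generated by $w_jv_{\mu_j}$.

Let $j\in\{1,2\}$, so that $X_j^+=X_j$. An $H$-orbit in $X_j\setminus Y_j$ has the form $HvB/B$ with $v\notin W_Iw_j$. Since $\mu_j$ is regular, $v\mu_j\notin W_Iw_j\mu_j$. As $v\mu_j$ has the same length as $w_j\mu_j$, it is not a weight of that irreducible $L$-module. Thus $\langle v\mu_j,x\rangle>\langle w_j\mu_j,x\rangle$.

Now $\sum_j\langle w_j\mu_j,x\rangle=0$, and $\ell$ kills all vectors of positive $x$-weight. Therefore **$f_0$ vanishes at every point of $\prod X_j^+$ whose first two coordinates are not in $Y_1\times Y_2$.**

**Step 2: proof of (a).** The map $G\times_H\prod X_j^+\to\mathcal B$ is proper, and it is surjective by (R2). By Step 1, its fibre over a point $y$ with $f_0(y)\ne0$ is a complete subvariety of
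$$\{gH:g^{-1}y_1\in Y_1\}.$$
This set is a Schubert cell, hence affine, so the fibre is finite. Comparing dimensions with (R2) gives $X_j^+=X_j$. So for $j\ge3$, the element $w_j$ is longest in $w_jW_{I_j}$, which is (a).

**Step 3: a slice.** The retraction $Y_j\to Lw_jB/B$, given by $ulw_jB\mapsto lw_jB$, is $H$-equivariant. Its fibre over $w_jB$ is $U/U_j$, where $U_j=\exp\mathfrak u_j$.

The stabilizers of $w_1B$ and $w_2B$ in $L$ are opposite Borel subgroups. So the $L$-orbit of $(w_1B,w_2B)$ is open in $Lw_1B/B\times Lw_2B/B$, with stabilizer $T$. Its preimage in $Y_1\times Y_2$ is
$$Y^\circ=H\times_{TU}(U/U_1\times U/U_2).$$

These two Borel subgroups stabilize $\mathfrak u_1$ and $\mathfrak u_2$ respectively, and their product is dense in $L$. Hence (R3) gives $\mathfrak u_1\cap\mathfrak u_2=0$. Let $\mathfrak s$ be the sum of the remaining root spaces of $\mathfrak u$.

The map $\mathfrak u_1\times\mathfrak s\times\mathfrak u_2\to U$, $(a,s,b)\mapsto\exp(a)\exp(s)\exp(b)$, has invertible differential at $0$. It is equivariant for $x$, which acts with positive weights, so it is an isomorphism. Consequently
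$$Y^\circ\cong H\times_T\mathfrak s,$$
where $s\in\mathfrak s$ corresponds to $(w_1B,\exp(s)w_2B)$.

Let $v$ be a highest weight vector of the irreducible $L$-module of highest weight $\rho$, and let $v^*$ be a lowest weight vector of its dual. Pulling back $\langle l_1v,l_2v^*\rangle$ by the retraction gives an $H$-invariant section $\psi$ on $Y_1\times Y_2$. Its nonvanishing locus is $Y^\circ$. Its degree is $(w_1^{-1}\rho,-w_2^{-1}\rho,0,\dots,0)$, which lies in $\langle F\rangle$ by (4).

**Step 4: localization.** A subscript $f$ on a variety denotes the nonvanishing locus of $f$. By (R2) and the normality of $\mathcal B$, every nonzero homogeneous $f\in A$ satisfies
$$A[1/f]_\lambda=H^0(\mathcal B_f,\mathcal L_\lambda)^G=H^0\big((\textstyle\prod_j X_j)_f,\mathcal L_\lambda\big)^H.$$
By Step 1, it follows that $\psi\in A[1/f_0]$. For large $k$, the element $f=\psi f_0^k$ lies in $f_0A$. Its degree lies in $\langle F\rangle\cap\mathcal C=F$, so $f\in\Sigma$.

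The nonvanishing locus of $f$ in $\prod X_j$ lies over $Y^\circ$. By Step 3,
$$A[1/f]_\lambda=H^0(Z_f,\mathcal L_\lambda)^T,\qquad Z=\mathfrak s\times X_3\times\dots\times X_n.\tag{5}$$

For $j\ge3$, let $p_j$ be the coordinate of $gv_{\mu_j}$ of extremal weight $w_j\mu_j$. By Step 2, its nonvanishing locus in $X_j$ is
$$X_j^\circ=Bw_jH_j/B\cong\mathfrak n_j\times w_jH_j/B.$$
Here $\mathfrak n_j$ is the sum of the root spaces with $\alpha>0$ and $(w_j\mu_j,\alpha)<0$, and the isomorphism is $T$-equivariant.

The product $p=\prod p_j$ is a $T$-invariant section on $Z$ of degree $\mu+[\beta(\mu)]\in\langle F\rangle$. By (5), $pf^k\in\Sigma$ for large $k$. Put
$$D=\bigoplus_{\lambda\in P^n}H^0(\mathfrak s\times X_3^\circ\times\dots\times X_n^\circ,\ \mathcal L_\lambda)^T.$$
Then $A\subset D\subset\Sigma^{-1}A$.

Let $D_F$ be the part of $D$ with degrees in $\langle F\rangle$. Each nonzero homogeneous element of $D_F$ is a quotient of two elements of $\Sigma$. Hence $\Sigma^{-1}A$ is also the localization of $D$ at these elements.

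**Step 5: computing $D$.** Let $\mathfrak m=\mathfrak s\oplus\bigoplus_{j\ge3}\mathfrak n_j$. If each $\lambda_j$ is dominant for $I_j$, then $D_\lambda$ is dual to the $\beta(\lambda)$-weight space of
$$\operatorname{Sym}(\mathfrak m)\otimes\bigotimes_{j\ge3}\big(V_j(\lambda_j)\otimes\mathbb C_{-w_j\lambda_j}\big).\tag{6}$$

Write $\mathfrak m=\mathfrak m_0\oplus\mathfrak m_+$, according to whether the weight lies in $R_I$ or not. For $j\ge3$, the weight $w_j\mu_j$ is antidominant for $I$. So the weights of $\mathfrak m_0$ form the multiset $\bigsqcup_{j\ge3}(R_I^+\setminus R_j)$.

For $\gamma\in\Gamma_F$, each $V_j(\gamma_j)$ is one-dimensional by (4). So $D_\gamma$ is dual to $\operatorname{Sym}(\mathfrak m_0)_{\beta(\gamma)}$. The set $S\cap F$ spans $\langle F\rangle$, and $\beta(\langle F\rangle)=\mathbb RQ_I$. Hence the weights of $\mathfrak m_0$ span $\mathbb RQ_I$, which proves (b).

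Take $i_0$ and $j$ as in (b). The sum of the simple roots along any path in $I$ starting at $i_0$ is a root that pairs negatively with $w_j\mu_j$. It is therefore a weight of $\mathfrak m_0$. Taking differences, we see that the weights of $\mathfrak m_0$ generate the lattice $Q_I$.

Given $\gamma\in\Gamma_F$, we can thus write $\beta(\gamma)=b_1-b_2$, with $b_1,b_2$ weights of $\operatorname{Sym}(\mathfrak m_0)$. Both $\gamma-[b_2]$ and $-[b_2]$ are degrees of nonzero elements of $D_F$. By Step 4 they lie in the group generated by $S\cap F$, and so does $\gamma$. This proves (c).

By (6), the module $\bigoplus_{\gamma\in\Gamma_F}D_{\lambda+\gamma}$ is free over $D_F$. Its rank is the total dimension of the weight spaces with weights in $\beta(\lambda)+Q_I$ in
$$\operatorname{Sym}(\mathfrak m_+)\otimes\bigotimes_{j\ge3}\big(V_j(\lambda_j)\otimes\mathbb C_{-w_j\lambda_j}\big).$$
By Step 4 this rank is $r_F(\lambda)$.

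It remains to find the weights of $\mathfrak m_+$ modulo $Q_I$. Taking characters of the centre of $L$ in (R3) shows that $\mathfrak s$ and $\bigoplus_{j\ge3}\mathfrak u_j$ have the same weights modulo $Q_I$. By (a), the weights of $\mathfrak u_j$ are the $\alpha\in R^+\setminus R_I$ with $(w_j\mu_j,\alpha)>0$. Those with $(w_j\mu_j,\alpha)<0$ are supplied by $\mathfrak n_j$. So modulo $Q_I$, the weights of $\mathfrak m_+$ are $\bigsqcup_{j\ge3}R^+\setminus(R_I\cup R_j)$. This proves (d). ∎

For a regular face the formula becomes
$$\Phi_\lambda=\prod_{\alpha\in R^+\setminus R_I}(1-e^\alpha)^{-(n-2)}.\tag{7}$$
In this case it applies to every $\lambda\in\Gamma$, since adding a multiple of $\mu$ makes $\lambda$ dominant.

**Lemma 8.** The facets of $\mathcal C$ containing a regular face $F_1$ have outer normals $(w_1^{-1}\omega_i,\dots,w_n^{-1}\omega_i)$, for $i\notin I$. The data $I$ and $W_Iw_j$ are the same for $R$ and $R'$.

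*Proof.* For $\lambda\in\Gamma$, we have $r_{F_1}(\lambda)>0$ exactly when $\lambda\in S+\Gamma_{F_1}$. By (7), this happens exactly when $\bar\beta(\lambda)\in\sum_{i\notin I}\mathbb N\bar\alpha_i$. So $\mathcal C+\langle F_1\rangle$ is defined by the independent inequalities
$$\sum_j(\lambda_j,w_j^{-1}\omega_i)\le0\qquad(i\notin I).$$
This proves the first claim.

Each $W$-orbit meets the dominant chamber once. So these normal rays determine $I$ and the vectors $w_j^{-1}\omega_i$, and hence the cosets $W_Iw_j$. Since $\mathcal C'=\mathcal C$ and $\omega_i'=c_i\omega_i$, the second claim follows. ∎

## 5. Proof of Theorem 2 and Corollary 3

Fix an admissible face $F$, and use the same $F_1$ for $R$ and $R'$. By Lemma 8, Proposition 7 applies to both systems with the same $I$, $w_j$ and $I_j$. Write $r,r'$ for their local multiplicities.

We compare $r$ and $r'$ by a Steinberg-type character identity, of the kind used in [Mc]. Put $\sigma=\rho'-\rho=\sum(c_i-1)\omega_i$. Let $\hat\sigma\in\Gamma$ have components $\hat\sigma_2=0$ and $\hat\sigma_j=\sigma$ for $j\ge3$, with $\hat\sigma_1$ chosen so that $\beta(\hat\sigma)=0$.

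By Proposition 7(a), the Weyl character formula reads
$$e^{-w_j\eta}\operatorname{ch}V_j(\eta)=\frac{\sum_{v\in W_{I_j}}\det(v)\,e^{w_j(v-1)(\eta+\rho)}}{\prod_{\alpha\in R_j^+}(1-e^\alpha)}.$$
Here the quotient is computed before the exponents are reduced modulo $\mathbb RQ_I$. The numerator for $(R,\eta+\sigma)$ equals the numerator for $(R',\eta)$.

Hence, for $\lambda\in\Gamma'$ with $\lambda_3,\dots,\lambda_n$ dominant,
$$\Phi_{\lambda+\hat\sigma}=\Theta\,\Phi'_\lambda,\qquad\Theta=\prod_{j\ge3}\ \prod_{\alpha\in(R^+\setminus R_I)\cup R_j^+}\big(1+e^\alpha+\dots+e^{(c(\alpha)-1)\alpha}\big).\tag{8}$$
Let $\bar\gamma_1,\dots,\bar\gamma_h$ be the exponents of $\Theta$ that lie in $\bar Q'$, listed with multiplicity. Lift them to $\gamma_a\in\sum_{i\notin I}\mathbb N\alpha_i'$. At least one of them is zero. Since $\Phi'_\lambda$ is supported on $\bar Q'$, (8) gives
$$r(\lambda+\hat\sigma)=\sum_{a=1}^h r'(\lambda+[\gamma_a]).\tag{9}$$

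**Lemma 9.** $h\,\kappa_F=\kappa$.

*Proof.* Put
$$g(\lambda)=m(\lambda+\hat\sigma)\Big/\sum_a m'(\lambda+[\gamma_a]).$$
Choose $\lambda^s\in\Gamma'$ tending to infinity in $\mathcal C$, and $\mu^k\in\Gamma'\cap F$ tending to infinity in $F$.

For fixed large $s$ we have $m'(\lambda^s)>0$, so $r'(\lambda^s)>0$. By Lemma 5 and (9), $g(\lambda^s+\mu^k)\to\kappa_F$ as $k\to\infty$. Choose $k(s)$ so that $g(\lambda^s+\mu^{k(s)})\to\kappa_F$ as $s\to\infty$.

But $\lambda^s+\mu^{k(s)}\to\infty$ in $\mathcal C$. Lemma 5 for the face $\mathcal C$ shows that the same limit equals $\kappa/h$. ∎

**Lemma 10.** $r(\lambda)\le h\,r'(\lambda)$ for all dominant $\lambda\in\Gamma'$.

*Proof.* Let $\nu=\sum_{j\ge3}w_j\lambda_j$. Let $\varphi(\xi)$ and $\varphi'(\xi)$ be the coefficients of $e^\xi$ in $e^\nu\Phi_\lambda$ and $e^\nu\Phi'_\lambda$. It suffices to prove that $\varphi(\xi)\le h\varphi'(\xi)$ for every $\xi\in\bar\nu+\bar Q'$.

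Put
$$J=\{i\in\Delta:\ \alpha_i\perp R_I,\ \text{ and }\alpha_i\in R_j\text{ for all }j\ge3\}.$$
Each $V_j(\lambda_j)$ is a module for the Levi subalgebra of type $J$. So is the sum of the root spaces in $R^+\setminus(R_I\cup R_j)$, because $R_J\subset R_j$ and $R_{I\cup J}=R_I\sqcup R_J$.

Thus $e^\nu\Phi_\lambda$ is the character of a direct sum of finite-dimensional modules for this subalgebra, with weights taken modulo $\mathbb RQ_I$. The same holds for $R'$. So $\varphi$ and $\varphi'$ are $W_J$-invariant. Since $W_J$ preserves $\bar\nu+\bar Q'$, we may assume that $\xi$ is antidominant for $J$.

We need two monotonicity statements.

(i) *If $\gamma\in\sum_{i\in J}\mathbb N\alpha_i'$, then $\varphi'(\xi-\bar\gamma)\le\varphi'(\xi)$.* The $J$-antidominant conjugate of $\xi-\bar\gamma$ lies below $\xi$ in the dominance order. So this is the usual monotonicity of weight multiplicities.

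(ii) *If $i\notin I\cup J$, then $\varphi'(\zeta-\bar\alpha_i')\le\varphi'(\zeta)$ for all $\zeta$.* It is enough to show that $(1-e^{\bar\alpha_i'})^{-1}$ is one of the factors of $\Phi'_\lambda$, since the other factors have nonnegative coefficients. This is clear if $\alpha_i\notin R_j$ for some $j\ge3$.

Otherwise $i$ is adjacent to a component of $I$. Take $i_0$ and $j$ for this component as in Proposition 7(b). Add the simple roots of $R'$ along the path from $i$ to $i_0$. The result is a root congruent to $\alpha_i'$ modulo $Q_I'$, and it pairs negatively with $w_j\mu_j$. This root supplies the factor.

Splitting $\gamma_a$ into its parts inside and outside $J$, we get $\varphi'(\xi-\bar\gamma_a)\le\varphi'(\xi)$ from (ii) and (i).

Finally, multiplication by the section of $\mathcal L_\sigma$ of weight $-w_j\sigma$ embeds $V_j(\lambda_j)^*$ in $V_j(\lambda_j+\sigma)^*$. So $\Phi_\lambda\le\Phi_{\lambda+\hat\sigma}$ coefficientwise. By (8),
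$$\varphi(\xi)\le\sum_{a=1}^h\varphi'(\xi-\bar\gamma_a)\le h\,\varphi'(\xi).\qquad∎$$

**Proof of Theorem 2.** The lower bound is (1). Suppose the upper bound fails for every $d$. By symmetry in the factors, there is a sequence $\lambda^k\in\Gamma'$ with
$$m(\lambda^k)>(\kappa+\varepsilon)\,m'(\lambda^k)$$
such that the depths of $\lambda_1^k$ and $\lambda_2^k$ tend to infinity. In particular $\lambda^k\in S$.

By Lemma 6 we may assume that $\lambda^k=\lambda+\mu^k$, with $\lambda\in S\cap\Gamma'$ and $\mu^k\to\infty$ in a face $F$. The weights $\mu_1^k$ and $\mu_2^k$ are eventually regular, so $F$ is admissible. By Proposition 7(c) it is full for both $R$ and $R'$.

Since $\lambda\in S$, we have $r(\lambda)>0$. Lemma 10 then gives $r'(\lambda)>0$. By Lemmas 5, 9 and 10,
$$\frac{m(\lambda^k)}{m'(\lambda^k)}\ \longrightarrow\ \kappa_F\,\frac{r(\lambda)}{r'(\lambda)}\ \le\ \kappa_F\,h=\kappa.$$
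This is a contradiction. ∎

**Proof of Corollary 3.** The monoid $\Gamma\cap\mathcal C$ is finitely generated, and each generator has a positive multiple in $S$. So $N(\Gamma\cap\mathcal C)\subset S$ for some $N\ge1$. Apply Theorem 2 with $R'=NR$ and $\varepsilon=1$. For $\lambda\in\Gamma\cap\mathcal C$ with two sufficiently deep components, it gives
$$0<m(N\lambda)\le(\kappa+1)\,m'(N\lambda)=(\kappa+1)\,m(\lambda).\qquad∎$$

## 6. Proof of Theorem 4

Let $F$ be a regular face. Then
$$\Theta=\prod_{\alpha\in R^+\setminus R_I}\big(1+\dots+e^{(c(\alpha)-1)\alpha}\big)^{n-2}.$$
This contains the factor $\prod_{i\notin I}(1+\dots+e^{(c_i-1)\alpha_i})$, whose exponents represent each class of $\bar Q/\bar Q'$ once. So the exponents of $\Theta$ are equally distributed among these classes, and $h=\kappa/\kappa_I$. Lemma 9 gives
$$\kappa_F=\kappa_I.\tag{10}$$

By Corollary 3 for $R'$, we may take $d$ so large that $m'(\lambda)>0$ for all $\lambda$ under consideration.

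*The case $\kappa_{I(\lambda)}=1$.* Let $F$ be the smallest face containing $\lambda$. By Lemma 8, its set $I$ is $I(\lambda)$. By (10), $\Lambda\cap E_F^0=\Lambda'\cap E_F^0$. The polytope $\Pi(\lambda)$ contains a point of $\Lambda'$, and any two of its points differ by an element of $E_F^0$. So all its points in $\Lambda$ lie in $\Lambda'$, and $m(\lambda)=m'(\lambda)$.

*The case $\kappa_{I(\lambda)}>1$.* Suppose no $d$ and $\delta$ work. Then there are $\lambda^k\in\Gamma'\cap\mathcal C$, with all depths tending to infinity, such that $\kappa_{I(\lambda^k)}>1$ and $m(\lambda^k)/m'(\lambda^k)\to1$.

By Lemma 6 we may assume that $\lambda^k=\lambda+\mu^k$, with $\mu^k\to\infty$ in a regular face $F$. Write $\bar\beta(\lambda)=\sum_{i\notin I}b_i\bar\alpha_i$. By Lemma 8 we have $b_i\in c_i\mathbb N$, and for large $k$,
$$I(\lambda^k)=I^*:=I\cup\{i:b_i>0\}.$$

By (7), $r(\lambda)$ counts the arrays of nonnegative integers $(a_{j,\alpha})$, indexed by $3\le j\le n$ and $\alpha\in R^+\setminus R_I$, such that
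$$\sum a_{j,\alpha}\bar\alpha=\bar\beta(\lambda).$$
The number $r'(\lambda)\ge1$ counts those arrays in which $c(\alpha)$ divides $a_{j,\alpha}$ for all $j$ and $\alpha$. By Lemma 5 and (10), $\kappa_I\,r(\lambda)/r'(\lambda)=1$. Hence $\kappa_I=1$ and $r(\lambda)=r'(\lambda)$.

Choose a connected component $K$ of $I^*$ with $\kappa_K>1$. Since $\kappa_I=1$, we have $K\not\subset I$. The sum $\theta=\sum_{i\in K}\alpha_i$ is a root of $R_K$ of minimal length.

On an irreducible system, $c$ is either constant or interchanges long and short roots. In both cases it attains its maximum on the roots of minimal length. So $c(\theta)>1$.

Put $a_{n,\theta}=1$. Since $K\subset I^*$, the difference $\bar\beta(\lambda)-\bar\theta$ is a nonnegative integer combination of the $\bar\alpha_i$. So we can complete the array using the entries $a_{3,\alpha_i}$. These entries are distinct from $a_{n,\theta}$ unless $n=3$ and $|K|=1$, and that would give $\kappa_K=1$.

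This array is counted by $r(\lambda)$ but not by $r'(\lambda)$, a contradiction. ∎

## 7. Sharpness of Theorem 2

**The constant $\kappa$ is optimal.** By Lemma 5, $m(\lambda)/m'(\lambda)\to\kappa$ as $\lambda\in\Gamma'$ tends to infinity in $\mathcal C$.

For the two examples below take $R'=C_2$, $R=B_2$ and $n=3$, in the usual coordinates. Then $m'$ is the multiplicity for $\mathrm{Sp}_4$, $m$ is the multiplicity for $\mathrm{SO}_5$, and $\kappa=2$.

**One deep weight is not enough.** Let $\lambda=((t,t),(t,t),(a,b))$, with $a,b$ odd and $2t\ge a>b>0$. Then $\lambda\in\Gamma'\cap\mathcal C$. The description of the rank-two semigroup in [KM1, Theorem 1.3] gives $m'(\lambda)=0<m(\lambda)$. The third weight can be arbitrarily deep.

**The term $\varepsilon$ is needed.** Let $\lambda_1=\lambda_2=\lambda_3=(t+a,t)$ with $a$ even. Let $z$ be the dimension of the zero weight space of the $\mathrm{SL}_2$-module $(\operatorname{Sym}^a\mathbb C^2)^{\otimes3}$.

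To compute $m'$, push the line bundle forward to the variety of triples of Lagrangian planes in $\mathbb C^4$. The pairwise transverse triples form one orbit, with stabilizer $\mathrm O_2$. Its complement is the zero set of an invariant of degree $((2,2),(2,2),(2,2))$. So for fixed $a$ and large $t$, every invariant section on the orbit extends. This gives
$$m'(\lambda)=\dim\big((\operatorname{Sym}^a\mathbb C^2\otimes\det{}^t)^{\otimes3}\big)^{\mathrm O_2}=\tfrac12\big(z+(-1)^t\big).$$

To compute $m$, use $\mathrm{Spin}_5=\mathrm{Sp}_4$ and push forward to $(\mathbb P^3)^3$. The pairwise non-orthogonal triples of lines $\mathbb Cv_j$ form the nonvanishing locus of an invariant of degree $((1,1),(1,1),(1,1))$. Outside the collinear triples, which have codimension two, they form one orbit, with stabilizer $\{\pm1\}\times\mathbb G_a$. The group $\mathbb G_a$ acts nontrivially on each plane $v_j^\perp/\mathbb Cv_j$. So for large $t$,
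$$m(\lambda)=\dim\big((\operatorname{Sym}^a\mathbb C^2)^{\otimes3}\big)^{\mathbb G_a}=z.$$

For large odd $t$ we therefore have $m(\lambda)=2m'(\lambda)+1$, and all three weights can be arbitrarily deep.
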